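\documentclass[10pt]{article}
\usepackage[left=2cm,right=2cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\cn}{\overline{\nabla}}
\newcommand{\np}{\nabla^\varphi}
\newcommand{\pp}{\partial^\varphi}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\A}{\mathsf A}
\newcommand{\h}{\mathcal H}
\newcommand{\N}{\mathcal N}
\newcommand{\U}{\mathcal U}
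\newcommand{\W}{\mathcal W}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\RR}{\mathcal R}
\newcommand{\EE}{\mathcal E}
\newcommand{\TT}{\mathcal T}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\Pol}{\mathcal P}
\newcommand{\VV}{\mathbf V}
\newcommand{\BB}{\mathbf B}
\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\newcommand{\NN}{\mathbf N}
\newcommand{\fs}{\mathfrak s}

\begin{document}
\title{\textbf{On the Incompressible Limit of Current-Vortex Sheets\\ with General Initial Data}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider three-dimensional current-vortex sheets in ideal compressible magnetohydrodynamics (MHD) under Trakhinin's stability condition. We prove estimates that are uniform in the Mach number $\eps$ and in the surface tension whenever the amplitude of the sound waves times the oscillation of the entropy is $O(\eps)$. This covers isentropic flows with large ill-prepared data, and well-prepared flows with arbitrary entropy and density jump. The incompressible and zero-surface-tension limits follow. We also prove that the estimates are false for ill-prepared data with a density jump, because the sound waves then excite a parametric resonance of the interface.
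\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A current-vortex sheet is a surface in a perfectly conducting plasma across which the velocity and the magnetic field jump, while neither mass nor magnetic flux passes through it. The heliopause is a standard example. We study such sheets at low Mach number, in the setting of Zhang \cite{Z1,Z2}.

The slab $\Om=\mathbb T^2\times(-H,H)$, $H>10$, is divided by $\Sigma(t)=\{x_3=\psi(t,x')\}$ into an upper part $\Om^+(t)$ and a lower part $\Om^-(t)$. The velocity $v$, magnetic field $b$, pressure $p$ and entropy $S$ satisfy
\begin{equation}\label{sys}
\begin{cases}
\rho Dv-\p_bb+\operatorname{grad}q=0,\qquad q=p+\frac12|b|^2&\text{in }\Om^\pm(t),\\
\eps^2aDp+\dv v=0,\qquad DS=0&\text{in }\Om^\pm(t),\\
Db-\p_bv+b\dv v=0,\qquad \dv b=0&\text{in }\Om^\pm(t),\\
\jump q=\sigma\h,\qquad \p_t\psi=v^\pm\cdot N,\qquad b^\pm\cdot N=0&\text{on }\Sigma(t),\\
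v_3=b_3=0&\text{on }\{x_3=\pm H\}.
\end{cases}
\end{equation}
Here $D$ is the material derivative, $\p_b$ is the derivative along $b$, and $\jump f=f^+-f^-$. A bar denotes horizontal components, $N=(-\cn\psi,1)$ and $\h=\cn\cdot(\cn\psi/|N|)$. The parameters are the Mach number $\eps$ and the surface tension $\sigma$. The equation of state is that of \cite{Z2}:
\[
\rho=\mathsf R(\eps^2p,S),\qquad a=(\p_1\log\mathsf R)(\eps^2p,S),
\]
where $\mathsf R$ and $\p_1\mathsf R$ are positive, and we take $\mathsf R$ smooth.

\subsection{Reformulation in flattened domains}
Fix $\kappa>0$ and $\chi\in C_c^\infty(-H,H)$ with $\chi=1$ near $0$ and $|\chi'|\le\frac14$. We use a smoothing extension of $\psi$, as in Lannes \cite{La}:
\[
\eta=\chi(x_3)\exp(\kappa x_3^2\overline\Delta)\psi,\qquad \varphi=x_3+\eta,\qquad J=\p_3\varphi,\qquad \NN=(-\cn\eta,1).
\]
All functions are pulled back by $x\mapsto(x',\varphi)$ to $\Om^\pm=\Om\cap\{\pm x_3>0\}$, and $\Sigma=\{x_3=0\}$. From now on $\p_t$, $\nabla$ and $\nabla\cdot$ refer to the flattened variables. The physical operators are written $\pp_t$, $\np$, $\dv$, $\curl$ and $\Delta$. Put
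\[
\A'[f]v=(\bar v\,\p_3f,\,-\bar v\cdot\cn f),\qquad \A v=v+\A'[\eta]v=(J\bar v,v\cdot\NN),\qquad \tilde v=\A v-\p_t\eta\,e_3,\qquad\tilde b=\A b.
\]
The conormal derivatives are $Z=(Z_0,\dots,Z_3)=(\p_t,Z')$, where $Z'=(\p_1,\p_2,\omega\p_3)$ and $\omega=x_3(H^2-x_3^2)$. Since $\tilde v_3$ and $\tilde b_3$ vanish on $\p\Om^\pm$, we can write
\begin{equation}\label{flat}
D=\p_t+J^{-1}\tilde v\cdot\nabla=:\p_t+\hat v\cdot Z',\quad \p_b=J^{-1}\tilde b\cdot\nabla=:\hat b\cdot Z',\quad J\dv v=\nabla\cdot\A v,\quad \np f=\nabla f-\pp_3f\,\nabla\eta .
\end{equation}

We call initial data \emph{admissible} if $\psi_0\in H^{9.5}$, $|\psi_0|\le\frac12$, $J|_{t=0}\ge\frac12$, the constraints on $b$ in \eqref{sys} hold, and the compatibility conditions hold up to order $7$. The condition on $J$ is met when $\kappa$ is small in terms of $\|\psi_0\|_{H^3}$. Our stability condition is that, for some $\delta_0>0$,
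\begin{equation}\label{stab}
|\bar b^+\times\bar b^-|\ge\delta_0,\qquad|\jump{\bar v}|\ge\delta_0,\qquad \sqrt{\rho^\pm}\,|\bar b^\mp\times\jump{\bar v}|\le(1-\delta_0)|\bar b^+\times\bar b^-|\qquad\text{on }\Sigma\text{ at }t=0.
\end{equation}
This is the low Mach number form of Trakhinin's condition \cite{T05}, and it follows from the condition assumed in \cite{Z2}. The lower bound on $\jump{\bar v}$ is used only to quote the local existence theorem.

\subsection{An overview of previous results}
For fixed $\eps$ and $\sigma=0$, current-vortex sheets were constructed by Chen--Wang \cite{CW} and Trakhinin \cite{T09}. For the incompressible problem we refer to Coulombel--Morando--Secchi--Trebeschi \cite{CMST}, Sun--Wang--Zhang \cite{SWZ} and Liu--Xin \cite{LX}.

Data are called \emph{well-prepared} if $\p_tv|_{t=0}=O(1)$, and \emph{general} or \emph{ill-prepared} if only $\p_tv|_{t=0}=O(1/\eps)$. In fixed domains, general data were treated by M\'etivier--Schochet \cite{MS} and Alazard \cite{Ala} for the non-isentropic Euler equations. For MHD with a perfectly conducting wall they were treated by Secchi \cite{Se} and Ju--Wang--Zhang \cite{JWZ}. The free-surface results of Lindblad--Luo \cite{LL}, Masmoudi--Rousset--Sun \cite{MRS} and Gu--Wang \cite{GW} all assume some preparation.

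The closest work is that of Zhang. He proved local well-posedness of \eqref{sys} for $\sigma>0$ in \cite{Z1}, and obtained estimates uniform in $(\eps,\sigma)$ in two situations.
\begin{itemize}
\item In \cite[Theorem 1.2]{Z2} the entropy is arbitrary, and $\p_t^kv|_{t=0}=O(1)$ for all $k\le4$.
\item In \cite[Theorem 1.4]{Z2} the flow is isentropic with $\jump\rho=O(\eps)$, the data are well-prepared, and $\p_t^kv|_{t=0}=O(1/\eps)$ for $2\le k\le4$.
\end{itemize}

\subsection{Our goals}
One would like to remove all restrictions on the preparation and on the entropy. We show that either restriction can be removed entirely, and that they cannot be removed together. The positive result involves a parameter $\lam\in[\eps,1]$ and a constant $S_*$, and applies when
\[
(\dv v_0,\ \eps q_0)=O(\eps/\lam),\qquad S_0-S_*=O(\lam).
\]
For $\lam=\eps$ the sound waves have size one, and $\p_t^kv$ may be as large as $\eps^{-k}$. For $\lam=1$ the data are well-prepared in the usual sense, $\p_t^kv$ may be as large as $\eps^{1-k}$, and the entropy and the density jump are arbitrary.

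\subsection{Main results}
We write $\|\cdot\|_s$ for the norm of $H^s:=H^s(\Om^+)\times H^s(\Om^-)$, and $|\cdot|_s$ for that of $H^s(\Sigma)$. At each time we set
\[
\|f\|_{X^k}=\sum_{|\alpha|\le k}\|(\eps Z)^\alpha f\|_{(k-|\alpha|)/2},\qquad
\|f\|_{Y}=\sum_{|\alpha|\le7}\|(\eps Z)^\alpha f\|_{5(7-|\alpha|)/14}.
\]
The same formulas, with $Z_3=0$, define $X^k(\Sigma)$ and $Y(\Sigma)$. Let
\[
r=\eps q,\qquad\fs=(S-S_*)/\lam,\qquad U=(v,b,r,\fs,\nabla\eta),\qquad f_\alpha=\lam\eps^7Z^\alpha f .
\]
The full norm and its two endpoint parts are
\begin{align*}
\N(t)&=\|U\|_{X^8}+\|\lam ZU\|_Y+\|\lam q\|_0+\sqrt\sigma\big(|\cn\psi|_{X^8(\Sigma)}+|\lam Z\cn\psi|_{Y(\Sigma)}\big),\\
E(t)&=\|U\|_4+\|\lam\p_tU\|_{5/2}+\|\lam q\|_0+\sqrt\sigma|\psi|_5+\sum_{|\alpha|=8}\big(\|U_\alpha\|_0+\sqrt\sigma|\psi_\alpha|_1\big).
\end{align*}
We use the following existence theorem only for fixed values of the parameters.

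\begin{thm}[Zhang \cite{Z1}; see {\cite[Theorem 1.1]{Z2}}]\label{lwp}
Fix $\eps,\sigma>0$ and let
\[
\N_*=\sum_{|\alpha|+2j\le8}\|Z^\alpha\p_3^j(v,b,p,S)\|_0+\sum_{k\le8}|\p_t^k\psi|_{9-k}.
\]
Suppose that the data satisfy the constraints and the compatibility conditions up to order $7$, that $\psi_0\in H^{9.5}$, $|\psi_0|\le1$, $|\jump{\bar v_0}|>0$, and that $\N_*(0)<\infty$. Then \eqref{sys} has a unique solution with $\N_*$ and $|\psi|_{9.5}$ bounded, on a time interval depending only on $\eps$, $\sigma$ and a bound for $\N_*(0)$.
\end{thm}

The flattening in \cite{Z1} is $x_3+\chi\psi$. Passing to ours adds to each conormal field a multiple of $Z_3$. By Hardy's inequality the coefficient has seven space-time derivatives in $L^\infty_tL^2$, so bounds for $\N_*$ in the two coordinate systems are equivalent.

\begin{thm}[\textbf{Uniform-in-$(\eps,\sigma)$ estimates}]\label{main}
Given $M$ and $\delta_0$, there are $T,\eps_0,C>0$ with the following property. Let $0<\eps\le\eps_0$, $\eps\le\lam\le1$ and $0<\sigma\le1$. If the data are admissible and satisfy \eqref{stab} and $\N(0)\le M$, then the solution of \eqref{sys} exists on $[0,T]$ and
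\[
\sup_{0\le t\le T}E(t)\le C.
\]
Moreover $\N$ is uniformly bounded in $L^n(0,T)$ for every $n<\infty$.
\end{thm}

\begin{rmk}
The equations express $\eps\p_tU$ through $U$ and its first derivatives with no negative power of $\eps$. Hence $\N(0)$ is bounded as soon as
\[
\|(v_0,b_0,\lam q_0,\fs_0)\|_9+\|\lam\eps^{-1}\dv v_0\|_8+|\psi_0|_{10}
\]
is bounded. For $\lam=\eps$ and $S_0=S_*$ this is just a Sobolev bound on $(v_0,b_0,r_0,\psi_0)$. For instance, the data may equal a stable planar sheet near $\Sigma$ and the walls, and be arbitrary elsewhere, subject to $\dv b_0=0$.
\end{rmk}

\begin{cor}[\textbf{Incompressible and zero-surface-tension limits}]\label{limit}
In Theorem \ref{main} let $\eps\to0$ and $\sigma\to\sigma_0\in[0,1]$, with any choice of $\lam$. Suppose that $(v_0,b_0,S_0,\psi_0)$ converges weakly. There are gradient fields $v_a$ on the physical slab, with $v_a\rightharpoonup0$ in $L^2(0,T;H^6(\Om))$, such that along a subsequence
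\[
(v-v_a,b,S,\psi)\to(v^0,b^0,S^0,\psi^0)\quad\text{in }C\big([0,T];(H^{s})^3\times H^{s+1/2}(\Sigma)\big)\text{ for all }s<4 .
\]
The limit solves the incompressible problem, that is, \eqref{sys} with $\eps=0$, $\sigma=\sigma_0$ and $\rho=\mathsf R(0,S^0)$. Its initial velocity is the Leray projection in $\Om$ of the limit of $v_0$. If instead $\eps$ is fixed and $\sigma\to0$, a subsequence converges to a solution of \eqref{sys} with $\sigma=0$ that obeys the same bounds.
\end{cor}

\begin{thm}[\textbf{Failure for general data with a density jump}]\label{fail}
Let $S^\pm$ be constants with $\mathsf R(0,S^+)\ne\mathsf R(0,S^-)$, and define $\N$ and $E$ with $\lam=\eps$ and $\fs=0$. For every small $\delta>0$ there are $M,\delta_0,L>0$ and a sequence $\eps\to0$ with the following property. For any $0\le\sigma\le\eps^4$ there are smooth admissible data with $S_0=S^\pm$ in $\Om^\pm$ such that
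\begin{enumerate}
\item[(i)] \eqref{stab} holds, $\N(0)\le M$, and $U(0)$ is within $O(\delta)$ of a planar sheet in $H^4$;
\item[(ii)] for each $C$ and all small $\eps$, there is no solution on $[0,L\eps|\log\eps|]$ with $\sup E\le C$.
\end{enumerate}
\end{thm}

\begin{rmk}
We keep the stability condition of \cite{Z2}, and treat only three dimensions and small $\eps$. Theorem \ref{fail} concerns sound waves and density jumps of fixed size. We do not decide what happens when their product tends to zero more slowly than $\eps$.
\end{rmk}

\section{Strategy of the proof}
We estimate only $E$, and recover all mixed derivatives in $\N$ by interpolation. In particular there is no $\cn{}^3\p_t$-estimate, which is where a power of $\eps$ is lost in \cite{Z2}.

\subsection{Tangential estimates with an oscillating velocity}
The commutator of $\p_t^8$ with $D$ contains the unbounded coefficient $\p_tv$. In a fixed domain one can differentiate with $D$ itself \cite{JWZ}, but here the two material derivatives disagree on $\Sigma$. Our hypothesis implies that $\p_t\jump v$ is bounded, although $\p_tv^\pm$ is not. So one drift, common to both sides, removes the bad terms. We then use Alinhac's good unknowns \cite{Ali} and the secondary symmetrization of Trakhinin \cite{T05}, as in \cite{Z2}.

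\subsection{Filtering the sound waves from the interface equation}
The $H^4$ estimate rests on a wave equation for $\psi$, as in \cite{SWZ,Z2}, with the curvature as unknown, as in Shatah--Zeng \cite{SZ}. Its forcing has size $1/\lam$. By iterating the wave equation for $q$, we show that the large part is the time derivative of a field $v_a$ that is \emph{$H^6$ across the interface}. Compressibility also perturbs the capillary waves by a term that would lose half a derivative. This term is symmetric, and we include it in the inertia of the interface.

\subsection{The role of the density jump}
Sound waves of size one accelerate the interface at the rate $1/\eps$. If the densities differ, this acts as an oscillating gravity, and surface waves of length $\eps$ obey an equation of Mathieu type. This is the Faraday instability analysed by Benjamin--Ursell \cite{BU}.

\section{Reduction of normal derivatives}\label{s3}
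\subsection{Conventions}
In Sections \ref{s3}--\ref{s6} we consider a solution from Theorem \ref{lwp} on $[0,T]$, $T\le1$, with $J\ge\frac14$ and data as in Theorem \ref{main}. Put $K=M+\sup_{[0,T]}E$. We write $\Pol$ for any quantity of the form $C(K)(1+\N(t))^C$. Lemma \ref{interp} and H\"older's inequality give
\begin{equation}\label{int}
\int_0^T\Pol\,dt\le T^{1/2}C(K).
\end{equation}
\emph{For a normed space $X$, the statement $f\in X$ means $\|f(t)\|_X\le\Pol$, and $f\in\eps X$ means $f/\eps\in X$.} A quantity is \emph{negligible} if its supremum in time is at most $(T+\eps)^cC(K)$ for some $c>0$. We take $T$ and $\eps$ small in terms of $K$, and aim at $E\le C(M)$. Constants may depend on $\delta_0$, $\kappa$, $H$, $S_*$ and $\mathsf R$.

Energy identities are written as for smooth functions. They hold at the present regularity by Friedrichs' lemma, on mollifying in $(t,x')$ and along the flow of $Z_3$ as in \cite{Ra}. Indeed the coefficients are Lipschitz, and the only non-conormal derivatives in the systems below fall on the total pressure and on normal components. The same argument gives continuity in time of the quantities estimated, and hence of $E$.

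We use the classes
\[
\W=\{f:\eps f\in X^7,\ \lam f\in Y\},\qquad\U=\{f\in H^4:Zf\in\W\},
\]
so that $U\in\U$. The class $\U^-$ is defined by the same bounds as $\U$, omitting those on $Z^\alpha f$ with $|\alpha|=8$. By Lemma \ref{prod}, $\U\subset\U^-\subset X^7$ are algebras that are stable under smooth functions, and $X^7\cdot\W\subset\W$. The same lemma gives, for $f\in X^6$ and $g\in\W$,
\begin{equation}\label{mid}
(\eps Z)^\beta f\,(\eps Z)^\gamma(\lam g)\in
\begin{cases}L^2&\text{if }|\beta|\le6,\ |\beta|+|\gamma|\le7,\\ H^{1/4}&\text{if }|\beta|\le5,\ |\beta|+|\gamma|\le6.\end{cases}
\end{equation}
We also use $\|Z_3^j\eta\|_s\lesssim|\psi|_{s-1/2}$ for $s\ge0$, and write $\rho_*,a_*$ for the values of $\rho,a$ at $(0,S_*)$.

\subsection{Fast and slow quantities}
Differentiating $D\psi=v_3$ along $D$, and $\p_b\psi=b_3$ along $b$, gives on $\Sigma$
\begin{equation}\label{Lpm}
L^\pm\psi=-(\rho^{-1}N\cdot\np q)^\pm,\qquad L^\pm:=\p_t^2+2\bar v^\pm\cdot\cn\p_t+(\bar v\otimes\bar v-\rho^{-1}\bar b\otimes\bar b)^\pm:\cn{}^2 .
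\end{equation}

\begin{lem}\label{basic}
The following bounds hold.
\begin{enumerate}
\item[(a)] $\p_t\eta,\tilde v\in\U^-$, $Z\psi\in X^7(\Sigma)$, and $Z\nabla\eta,\hat v,\hat b\in X^6$.
\item[(b)] $Df,\p_bf\in\W$ for $f\in\U$. Also $\nabla q,\ \eps^{-1}\dv v\in\W$ and $\p_t(b,\fs)\in X^6$.
\item[(c)] $\rho-\rho_*,\ a-a_*\in\lam\U$ and $Z(\rho,a)\in X^6\cap Y$.
\item[(d)] $\jump{\np q},\ \p_t\jump v\in X^4(\Sigma)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $y\in\U^-$ vanish on $\p\Om^\pm$, and let $f\in\U$. Hardy's inequality gives $y/\omega\in X^6$. We claim that $y\p_3f\in\W$. Terms in which some $Z$ falls on $y$ are bounded by Lemma \ref{prod}, since $\p_3f\in X^6$. In the others we write $y=\omega\cdot(y/\omega)$ and use that $y/\omega$ multiplies $H^s$ for $s\le3$. This leaves the $H^{7/2}$ norm of $\eps y\p_3f$, for which we note that $\nabla(\eps y\p_3f)=\eps\nabla y\,\p_3f+(y/\omega)\eps Z_3\nabla f\in H^{5/2}$.

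Now $\p_t\psi$ is the trace of $v\cdot\NN\in\U$. The trace theorem gives the required bounds on $Z^\alpha\p_t\eta$ for $|\alpha|\le6$. For $|\alpha|=7$, the definition of $\N$ gives $\lam(\eps Z)^\alpha\p_t\eta\in L^2$. With these bounds the argument above already yields $\lam(\eps Z)^\alpha Df\in L^2$ for $|\alpha|\le7$. Taking $f=\eps p$, we find $\lam(\eps Z)^\alpha\nabla\cdot\A v\in\eps L^2$. A field in $H^s$, $0\le s\le1$, with divergence in $L^2$ has a normal trace in $H^{s-1/2}$. Applied to the seventh-order $(t,x')$-derivatives of $\A v$, this completes the proof of (a). Part (b) follows from the claim and \eqref{sys}.

Since $\eps\le\lam$, the quotients $(\rho-\rho_*)/\lam$ and $(a-a_*)/\lam$ are uniformly smooth functions of $U$. Together with $\p_t\fs,\eps\p_t(\eps p)\in X^6$, this gives (c).

For (d), we have $\cn\jump q=\sigma\cn\h\in X^4(\Sigma)$. By \eqref{Lpm}, $\jump{N\cdot\np q}+\jump\rho\p_t^2\psi\in X^5(\Sigma)$. Here $\jump\rho\in\lam X^6(\Sigma)$ and $\lam\p_t^2\psi\in X^4(\Sigma)$. This bounds $\jump{\np q}$. The momentum equation and $\jump{\rho^{-1}}\np q^-\in X^4(\Sigma)$ then bound $\p_t\jump v$.
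\end{proof}

By \eqref{int}, the changes in time of $(b,\fs,\nabla\eta,\rho,a)$ in $H^3$, and of $\jump v$ in $H^2(\Sigma)$, are negligible. So these norms are at most $C(M)$, the inequalities $J\ge\frac13$ and $|\psi|\le1$ persist, and \eqref{stab} holds on $[0,T]$ with $\delta_0/2$.

\subsection{Vorticity and entropy}
\begin{prop}\label{vort}
$\|\curl(v,b)\|_3+\|\fs\|_4\le C(M)(1+\|v\|_3)$.
\end{prop}
\begin{proof}
The bound for $\fs$ is the transport estimate. Let $\mathbf c=\curl v$ and $\mathbf j=\curl b$. We use the structure of the Lorentz force found in \cite{WZ}. Since $\np p=\mathbf j\times b-\rho Dv$ and $\eps^2D(\rho Dv)\in X^6$, we have $\np\dv v+\eps^2aD\mathbf j\times b\in X^6$. The curls of the momentum and induction equations therefore give
\begin{equation}\label{curl}
D\mathbf c-\rho^{-1}\p_b\mathbf j+\np\log\rho\times Dv\in X^6,\qquad D\mathbf j-\mathsf M^{-1}\p_b\mathbf c\in X^6,
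\end{equation}
where $\mathsf M=I+\eps^2a(|b|^2I-b\otimes b)$. Apply a physical derivative $\p^\beta$, $|\beta|\le3$. We have $\np\log\rho\in\lam H^3$, $\lam Dv\in H^2$ and $D\np\log\rho\in L^\infty$. Hence $\p^\beta(\np\log\rho\times Dv)$ equals $D(\np\log\rho\times\p^\beta v)$ modulo $L^2$. With $\mathbf c^\beta=\p^\beta\mathbf c+\np\log\rho\times\p^\beta v$ we obtain
\[
\rho D\mathbf c^\beta-\p_b\p^\beta\mathbf j\in L^2,\qquad\mathsf MD\p^\beta\mathbf j-\p_b\mathbf c^\beta\in L^2 .
\]
This system is symmetric and produces no boundary terms. Its energy estimate and \eqref{int} prove the claim.
\end{proof}

\section{Tangential estimates}
Define a drift $w=(\bar w,\hat v_3)$ by $\bar w^+=\bar v^+$ and $\bar w^-=\bar v^-+\jump{\bar v}$, where functions on $\Sigma$ are extended independently of $x_3$. Then $\jump{\bar w}=0$, and Lemma \ref{basic} gives
\begin{equation}\label{drift}
w\in X^6,\qquad\lam\p_tw\in H^{3/2},\qquad\p_t(w-\hat v)\in X^4(\Sigma)\subset L^\infty .
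\end{equation}
For $\gamma=(\gamma_0,\gamma')$ with $|\gamma|=8$, define coefficients $c_\alpha(w)$ and an operator $\ZZ$ by
\[
(\zeta_0+w\cdot\zeta')^{\gamma_0}(\zeta')^{\gamma'}=\sum_{|\alpha|=8}c_\alpha\zeta^\alpha,\qquad\ZZ f=\sum_{|\alpha|=8}c_\alpha f_\alpha .
\]
Write $\alpha^-=\alpha-(1,0,0,0)$ and $\alpha^*=(8,0,0,0)$. The coefficient $c_{\alpha^*}$ is constant, $\ZZ$ has the same restriction to $\Sigma$ from both sides, and
\begin{equation}\label{cdot}
\sum(\p_tc_\alpha)f_\alpha=\sum c_\alpha\,\alpha_0\,\p_tw\cdot Z'f_{\alpha^-}.
\end{equation}

\begin{prop}\label{tan}
For each $\gamma$ we have $\|\ZZ(v,b,r,\fs)\|_0+\sqrt\sigma|\ZZ\psi|_1\le C(M)$. Moreover $|\psi_\alpha|_{1/2}\le C(M)(1+\|b_\alpha\|_0)$ for $|\alpha|=8$.
\end{prop}

\subsection{Remainder terms}
Only $\eps q_{\alpha^*}$ is bounded in $L^2$, so errors that multiply the pressure need some structure. Let
\[
\OO=\{f\in\eps H^{1/4}:Zf\in L^2\},\qquad\DD_1=\{h\in L^2:\eps^{-1}h,\ \p_th\in(H^1)'\},\qquad\DD=\DD_1+\eps L^2 .
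\]
If $f\in\U$ and $|\beta|\le7$, then $f_\beta\in\OO$. Lemma \ref{prod} gives
\begin{equation}\label{mod}
X^4\cdot\OO\subset\OO,\qquad X^4\cdot Z'\OO\subset\DD_1,\qquad X^6\cdot\DD\subset\DD,\qquad X^4(\Sigma)\cdot\DD\subset\DD .
\end{equation}
For the second inclusion, write $\p_t(cZ'f)=cZ'\p_tf+(\eps\p_tc)Z'(f/\eps)$ and move $Z'$ off $f$, which produces no boundary term. Then use $c\in H^2$, $\eps\p_tc\in H^{3/2}$ and $f/\eps\in H^{1/4}$. The first two inclusions also hold for the corresponding classes on $\Sigma$. By Lemma \ref{sup}, elements of $\OO$ are negligible in $L^2$, and elements of $\DD_1$ are negligible in $(H^1)'$.

For $|\beta|\le7$ we have
\begin{equation}\label{d3}
(\p_3(v\cdot\NN))_\beta=(J\dv v)_\beta-\cn\cdot(J\bar v)_\beta\in\DD .
\end{equation}
If $|\alpha|=8$ and $\alpha_3=0$, then $\psi_\alpha$ is the trace of $\Theta_\alpha=(v\cdot\NN)_\beta$ or of $\Theta_\alpha=(\p_i\eta)_\beta$, with $|\beta|=7$ and $i\le2$. In both cases $\Theta_\alpha\in\OO\cap H^1$, $\p_3\Theta_\alpha\in\DD$, and $\Theta_\alpha$ vanishes on the walls. The trace inequality and Lemma \ref{sup} give
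\begin{equation}\label{psis}
|\psi_\alpha|_0^2\le\eps\Pol,\qquad\sup_t|\psi_\alpha|_0\le C(K)\eps^{1/8}.
\end{equation}
Finally, $\eta_\alpha\in\eps L^2\cap\lam H^{1/2}\cap H^1$ for $|\alpha|=8$, because $Z\eta\in\U^-$. It is negligible in $L^2$, by \eqref{psis} if $\alpha=\alpha^*$ and because $\eta_\alpha\in\OO$ otherwise.

\subsection{Reformulation in good unknowns}
Put $\dot f_\alpha=f_\alpha-\eta_\alpha\pp_3f$, $\dot f=\sum c_\alpha\dot f_\alpha$, $\QQ=\dot q$ and $\Psi=\ZZ\psi$. Since $\nabla q\in\W$, we have $\dot q_\alpha\in L^2$ for $\alpha\ne\alpha^*$. Moreover
\begin{equation}\label{QR}
\QQ-\p_tR\in L^2,\qquad R:=c_{\alpha^*}\lam\eps^7\p_t^7q\in H^1,\qquad\eps\p_tR\in L^2 .
\end{equation}

\begin{lem}\label{comm}
For $f\in\U$, the differences $\ZZ Df-D\dot f$, $\ZZ\p_bf-\p_b\dot f$ and $\ZZ\np q-\np\QQ$ belong to $L^2$.
\end{lem}
\begin{proof}
Expand $(y\cdot\nabla f)_\alpha$, where $y=J^{-1}\tilde v\in\U^-$. The terms with two to seven derivatives on $y$ are in $L^2$ by \eqref{mid}. So are those with a single spatial derivative on $y$, since $Z'\hat v\in L^\infty$. Also $y_\alpha+J^{-1}\p_t\eta_\alpha\,e_3\in L^2$. On the other hand $D(\eta_\alpha\pp_3f)-\p_t\eta_\alpha\,\pp_3f\in L^2$, because $\eta_\alpha\in\lam H^{1/2}\cap H^1$ and $\lam D\pp_3f\in H^{3/2}$. Hence
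\[
(Df)_\alpha-D\dot f_\alpha-\alpha_0\,\p_t\hat v\cdot Z'f_{\alpha^-}\in L^2 .
\]
Multiply by $c_\alpha$ and sum. Since $(\p_tc_\alpha)\eta_\alpha\in L^2$, identity \eqref{cdot} replaces $\p_t\hat v$ by $\p_t(\hat v-w)$, which is bounded. This proves the first claim. The second is simpler, because $\tilde b\in\U$ and $Z\hat b\in L^\infty$.

For the third, differentiate the last identity of \eqref{flat}. By \eqref{mid} and $Z\nabla\eta\in X^6$,
\[
(\np q)_\alpha-\nabla\dot q_\alpha+(\pp_3q)_\alpha\nabla\eta\in L^2 .
\]
The third component says that $(\pp_3q)_\alpha-\pp_3\dot q_\alpha\in L^2$. Hence $(\np q)_\alpha-\np\dot q_\alpha\in L^2$. Finally $\dot q_\alpha\nabla c_\alpha\in L^2$, since $c_{\alpha^*}$ is constant.
\end{proof}

\begin{lem}\label{good}
There are $\VV\in\dot v+\OO$ and $\BB\in\dot b+\OO$, tangent to the walls, such that
\[
\dv\VV-\ZZ\dv v\in\DD,\qquad\dv\BB\in\DD,\qquad\VV^\pm\cdot N=D^\pm\Psi,\quad\BB^\pm\cdot N=\bar b^\pm\cdot\cn\Psi\ \text{ on }\Sigma .
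\]
\end{lem}
\begin{proof}
Expand $(\A v)_\alpha$. The terms with one to six derivatives on $\nabla\eta$ lie in $\OO$ by \eqref{mid}. Those with seven derivatives on $\nabla\eta$ and a spatial one on $v$ lie in $\OO$ by \eqref{mod}. Thus
\begin{equation}\label{piola}
(\A v)_\alpha=\A v_\alpha+\A'[\eta_\alpha]v+\alpha_0\A'[\eta_{\alpha^-}]\p_tv+o_\alpha,\qquad o_\alpha\in\OO .
\end{equation}
For any function $f$, direct computation gives
\begin{equation}\label{id}
\A'[f]v+f\A\pp_3v=\big(\p_3(f\bar v),\ f\dv v-\cn\cdot(f\bar v)\big).
\end{equation}
Therefore $V_\alpha=\dot v_\alpha+o_{\alpha,3}e_3$ satisfies
\[
J\dv V_\alpha=\nabla\cdot(\A v)_\alpha-\p_3(\eta_\alpha\dv v)-\alpha_0\nabla\cdot(\A'[\eta_{\alpha^-}]\p_tv)-\cn\cdot\bar o_\alpha .
\]
By \eqref{d3}, the first term on the right equals $(J\dv v)_\alpha$ modulo $\DD$. By \eqref{mid} and $\dv v\in\eps\W$, the first two together equal $J(\dv v)_\alpha$ modulo $\DD$. The last term is in $\DD$.

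In the third term the second derivatives of $\eta_{\alpha^-}$ cancel. Note that $\p_3\eta=\cn\cdot\eta'+\eta''$, where $\eta'=2\kappa x_3\cn\eta$ and $\eta''=\chi'\exp(\kappa x_3^2\overline\Delta)\psi$ obey the same bounds as $\eta$. So the third term is a sum of products $c\cn f$ and $cf$. Here $c$ is an entry of $\lam\nabla\p_tv\in X^3$, and $f$ is $(\eps Z)^{\alpha^-}$ applied to $\eta$, $\eta'$ or $\eta''$. We have $f\in\eps H^1$ and $Zf\in H^{1/2}$. Hence $cf\in\OO$ and $f\cn c\in\eps L^2$, and the third term is in $\DD$. Also $\nabla c_\alpha\cdot\A V_\alpha\in\DD$ by \eqref{mod}, since it vanishes for $\alpha=\alpha^*$. So $\dv\sum c_\alpha V_\alpha-\ZZ\dv v\in\DD$.

On $\Sigma$, the third component of \eqref{piola} reads
\[
V_\alpha\cdot N=D\psi_\alpha+\alpha_0\,\p_t\bar v\cdot\cn\psi_{\alpha^-}-(\pp_3v\cdot N)\psi_\alpha .
\]
By \eqref{drift} and \eqref{cdot}, $\sum c_\alpha V_\alpha\cdot N=D\Psi+\sum d_\alpha\psi_\alpha$ with $d^\pm_\alpha\in X^4(\Sigma)$. We take $\VV=\sum c_\alpha V_\alpha-\sum d_\alpha\Theta_\alpha e_3$. The construction of $\BB$ is the same. There the term with $\alpha_0$ in \eqref{piola} can be included in $o_\alpha$, because $\p_tb\in X^6$.
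\end{proof}

Let $\PP=\QQ-b\cdot\BB$ and $\CC=\BB-\eps^2ab\PP$. If $Zc\in X^6\cap Y$ and $g\in\W$, then $[\ZZ,c]g\in L^2$ by \eqref{mid}. This applies to $c=\rho$, $a$ and $\eps ab$. Similarly $[\ZZ,b]\dv v\in L^2$. Since $\dv v=-\eps aDr+\eps^2ab\cdot Db$, Lemmas \ref{comm} and \ref{good} give
\begin{equation}\label{lin}
\begin{aligned}
\rho D\VV-\p_b\BB+\np\QQ&\in L^2,&\qquad\eps^2aD\PP+\dv\VV&\in\DD,\\
D\CC-\p_b\VV&\in L^2,&\dv\BB&\in\DD,\qquad D\dot\fs\in L^2 .
\end{aligned}
\end{equation}

\begin{lem}\label{pair}
We have $\BB\in\DD$. If $h\in\DD$, then $\int_0^t\!\int\QQ h$ is negligible.
\end{lem}
\begin{proof}
The induction equation reads $\p_t(Jb_i)=\nabla\cdot(\tilde bv_i-\tilde vb_i)$. The flux is in $\U^-$ and is tangent to $\p\Om^\pm$, so $(Jb)_{\alpha^*}\in\eps(H^1)'$. Now $(Jb)_{\alpha^*}-Jb_{\alpha^*}-b\,\p_3\eta_{\alpha^*}\in\OO$, and $\p_3\eta_{\alpha^*}=\cn\cdot\eta'_{\alpha^*}+\eta''_{\alpha^*}\in\eps(H^1)'$. The other $b_\alpha$ lie in $Z'\OO$. Thus $\BB$ and $\CC$ belong to $\eps(H^1)'$. By \eqref{lin}, $\p_t\CC\in(H^1)'$. Hence $\CC\in\DD_1$ and $\BB\in\DD$.

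For the second claim we may assume $h\in\DD_1$, since $\eps\QQ\in L^2$. Let $I=\int Rh$. By \eqref{QR}, $\int\QQ h=I'-\langle\p_th,R\rangle+O(\Pol)=I'+O(\Pol)$. Moreover $|I|\le\eps\Pol$ and $|I'|\le\eps^{-1}\Pol$. So $I$ is negligible by Lemma \ref{sup}.
\end{proof}

\subsection{Secondary symmetrization}
\begin{proof}[Proof of Proposition \ref{tan}]
Define $\mu^\pm$ on $\Sigma$ by $\jump{\bar v-\mu\bar b}=0$. Extend them by multiplying with a cutoff in $x_3$ of width depending on $M$. By \eqref{stab} and Lemma \ref{basic}, we have $\sqrt\rho|\mu|\le1-\delta_0/4$ everywhere, $\mu^\pm|_\Sigma\in X^6(\Sigma)$, and $\p_t\mu\in L^\infty$. For small $\eps$, the energy
\[
\mathbf G=\frac12\sum_\pm\int_{\Om^\pm}\big(\rho|\VV|^2+|\BB|^2+\eps^2a\PP^2-2\mu\rho\,\VV\cdot\CC\big)J\,dx
\]
is therefore equivalent to $\|(\VV,\BB,\eps\PP)\|_0^2$, with constants $C(M)$. Modulo $L^1+\QQ\,\DD$, system \eqref{lin} gives
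\begin{align*}
\tfrac12D(\rho|\VV|^2+|\BB|^2+\eps^2a\PP^2)-\p_b(\VV\cdot\BB)+\dv(\QQ\VV)&\equiv0,\\
D(\rho\VV\cdot\CC)-\tfrac12\p_b(\rho|\VV|^2+|\BB|^2+\eps^2a\PP^2)+\dv(\QQ\BB)&\equiv0 .
\end{align*}
Subtract $\mu$ times the second identity from the first, and integrate. The extra term $\QQ\,\np\mu\cdot\BB$ lies in $\QQ\,\DD$ by Lemma \ref{pair} and \eqref{mod}. The field $\mathsf X=\p_t+(\bar v-\mu\bar b)\cdot\cn$ is the same on both sides of $\Sigma$. Hence, for some $h\in\DD$,
\[
\ddt\mathbf G=\int_\Sigma\big(\sigma\ZZ\h-\jump{\pp_3q}\Psi\big)\mathsf X\Psi\,dx'+\int\QQ h+O(\Pol).
\]

In the term with $\jump{\pp_3q}$ we integrate $\mathsf X$ by parts. Since $\eps\mathsf X\jump{\pp_3q}\in L^\infty$ and $|\Psi|_0^2\le\eps\Pol$, it equals $-\frac12\ddt\int\jump{\pp_3q}\Psi^2+O(\Pol)$. Lemma \ref{sup} gives $\sup_t|\jump{\pp_3q}|_{3/2}\le C(K)\eps^{-1/8}$. So the differentiated integral is negligible by \eqref{psis}.

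For the surface tension, write $Z\h=-\KK_0Z\psi$, where
\[
\KK_0=-\cn\cdot(\mathsf h\cn\,\cdot\,),\qquad\mathsf h=|N|^{-1}I-|N|^{-3}\cn\psi\otimes\cn\psi .
\]
Then $\h_\alpha=-\KK_0\psi_\alpha+\cn\cdot g_\alpha$, where $g_\alpha$ is a sum of terms $\lam\eps\,(\eps Z)^\beta Z\mathsf h\,(\eps Z)^{\beta'}Z\cn\psi$ with $|\beta|+|\beta'|=6$. Both $Z\mathsf h$ and $Z\cn\psi$ lie in $X^5(\Sigma)\cap\sigma^{-1/2}\W(\Sigma)$. Using the first bound on the factor with fewer derivatives, we get $\sqrt\sigma g_\alpha\in\OO(\Sigma)$. By \eqref{mod}, $h_\Sigma:=\sqrt\sigma(\ZZ\h+\KK_0\Psi)\in\DD_1(\Sigma)$. Since $\sqrt\sigma|\Psi|_1\le C(K)$, integration by parts gives
\[
\sigma\int_\Sigma\ZZ\h\,\mathsf X\Psi=-\frac\sigma2\ddt\int_\Sigma\mathsf h\cn\Psi\cdot\cn\Psi+\ddt\int_\Sigma h_\Sigma\sqrt\sigma\Psi+O(\Pol),
\]
and $\int_\Sigma h_\Sigma\sqrt\sigma\Psi$ is negligible.

We conclude that $\mathbf G+\sigma|\cn\Psi|_0^2+\|\dot\fs\|_0^2\le C(M)$. The difference between $(\VV,\BB,\eps\PP,\dot\fs)$ and $\ZZ(v,b,r,\fs)$ is negligible in $L^2$. This proves the first assertion.

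For the second, let $\alpha_3=0$. By \eqref{piola} and \eqref{id} for $b$, the field $\A\dot b_\alpha+o_\alpha$ has zero flat divergence and normal trace $\cn\cdot(\psi_\alpha\bar b)$. With \eqref{psis}, this gives $|\bar b^\pm\cdot\cn\psi_\alpha|_{-1/2}\le C(M)(1+\|b_\alpha\|_0)$. The claim follows because $\bar b^+$ and $\bar b^-$ are not collinear.
\end{proof}

\section{Uniform estimates for the free interface}
Let $\TT=1-a_*(\eps\p_t)^2$. In this section we prove the following.

\begin{prop}\label{front}
We have $|\psi|_{9/2}+\sqrt\sigma|\psi|_5\le C(M)$ and $|\p_t\psi|_{7/2}\le C(M)(1+\|v\|_2+\|\TT^3v\|_{(H^1)'})$.
\end{prop}

Let $\mathcal A=1-\dv(\rho^{-1}\np\,\cdot\,)$, with Neumann conditions on the walls. We call $\rho^{-1}N\cdot\np f|_\Sigma$ the \emph{flux} of $f$. The function $\RR F$ solves $\mathcal Af=F$ with $\jump f=0$, and $\EE g$ solves $\mathcal Af=0$ with $\jump f=g$, both with continuous flux. Let $\RR_*=(1-\rho_*^{-1}\Delta)^{-1}$ be the Neumann resolvent on the physical slab. The space $H^s(\Om)$ always refers to the whole physical slab.

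\subsection{The acoustic field}
Let $\np\phi$ be the gradient part of $\TT^3v$ in the Helmholtz decomposition of $L^2(\Om)$. Define
\begin{equation}\label{va}
v_a=\np\RR_*^3\phi,\qquad q_a=\RR_*^3\TT^3q,\qquad g=\sigma\eps^2\p_t^2\h .
\end{equation}
Then $v_a,\lam q_a\in H^6(\Om)$ and $g\in H^2(\Sigma)$. By duality, $\|v_a\|_{H^5(\Om)}\le C(M)\|\TT^3v\|_{(H^1)'}$.

\begin{lem}\label{acou}
We have $\rho_*\pp_tv_a+\np q_a\in H^5(\Om)$ and
\begin{equation}\label{dec}
q=q_a+\sigma\EE\h-\RR(a\EE g)+q_1,\qquad q_1\in H^4,\quad\Delta q_1\in H^3,\quad\jump{q_1}=0 .
\end{equation}
Consequently $\p_t(v-v_a)\in H^{5/2}$.
\end{lem}
\begin{proof}
Put $q^{(j)}=(\eps\p_t)^jq$. Apply $(\eps\p_t)^j$, $j\le6$, to $\rho\p_tv+\np q\in X^6$. The commutators involve products of $\p_t(\rho,\nabla\eta)\in X^6$ with $\eps(\p_tv,\nabla q)\in X^7$. Using also $\rho-\rho_*=O(\lam)$, we get $\rho_*\p_t\TT^3v+\np\TT^3q\in L^2$. Test this with $\np y$, where $y\in H^2(\Om)$ is independent of time in the physical variables and satisfies the Neumann condition. Since $\jump{\TT^3q}=\sigma\TT^3\h\in L^2(\Sigma)$, we find
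\[
\Big|\int_\Om(\rho_*\pp_t\phi+\TT^3q)\Delta y\Big|\le\Pol\|y\|_{H^2(\Om)} .
\]
So $\rho_*\pp_t\phi+\TT^3q\in L^2$ modulo constants. This proves the first claim.

The divergence of $Dv=\rho^{-1}(\p_bb-\np q)$ gives
\begin{equation}\label{wave}
\dv(\rho^{-1}\np q)=aq^{(2)}+F,
\end{equation}
where, by Lemma \ref{basic},
\[
F=\pp_i(\rho^{-1}b_j)\pp_jb_i-\pp_iv_j\pp_jv_i+\eps^2Da\,Dp-\tfrac a2(\eps D)^2|b|^2+a\eps D(J^{-1}\tilde v\cdot\nabla r)+a\hat v\cdot Z'\eps\p_tr\in X^6 .
\]
The flux of $q$ jumps by $-(L^+-L^-)\psi\in X^5(\Sigma)$, in which $\p_t^2\psi$ cancels. In flattened variables the left side of \eqref{wave} is $J^{-1}\nabla\cdot(\mathsf g\nabla q)$, where $\mathsf g=(\rho J)^{-1}\A\A^{\mathsf T}$. We have $\p_t\mathsf g,\p_t(Ja)\in X^6$ and $\nabla r\in X^7$. Hence $[(\eps\p_t)^j,\mathsf g]\nabla q$ and $[(\eps\p_t)^j,Ja]q^{(2)}$ lie in $X^{6-j}$. Lemma \ref{ell} now gives
\begin{equation}\label{iter}
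q^{(j)}-\EE\jump{q^{(j)}}-\RR(q^{(j)}-aq^{(j+2)})\in H^{4-j/2},\qquad j=0,2,4 .
\end{equation}
We have $\lam q^{(j)}\in H^1$ for $j\le6$, and $\rho-\rho_*,a-a_*\in\lam H^4$. So the last term in \eqref{iter} equals $\RR_*\TT q^{(j)}$ modulo $H^3$. Also $\EE\jump{q^{(j)}}\in H^{(7-j)/2}$. Thus
\[
q-\RR_*\TT q\in H^3,\qquad q^{(2)}-\EE g-\RR_*\TT q^{(2)}\in H^3,\qquad\TT q^{(j)}-\RR_*\TT^2q^{(j)}\in H^1\quad(j=0,2).
\]
Insert the third relation into the first two. This yields $q-aq^{(2)}+a\EE g-\RR_*^2\TT^3q\in H^3$.

Moreover $\mathcal Aq_a-\RR_*^2\TT^3q\in H^3$, and the flux of $q_a$ jumps by an element of $H^{7/2}(\Sigma)$. So the function $q_1$ defined by \eqref{dec} is continuous across $\Sigma$, satisfies $\mathcal Aq_1\in H^3$, and has flux jump in $H^{5/2}(\Sigma)$. Lemma \ref{ell} gives $q_1\in H^4$, and then $\Delta q_1\in H^3$. Finally $\np(q-q_a)\in H^{5/2}$, and the momentum equation gives the last claim.
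\end{proof}

\subsection{The evolution equation of the mean curvature}
Let $-Gf$ be the flux of $\EE f$, and let $G_1f$ be the flux of $\RR(a\EE f)$. Green's formula in the physical variables gives
\[
\langle Gf,f'\rangle=\int\rho^{-1}\np\EE f\cdot\np\EE f'+\EE f\,\EE f',\qquad\langle G_1f,f'\rangle=\int a\,\EE f\,\EE f' .
\]
So $G$ and $G_1$ are symmetric and positive. On $\Sigma$ put $\varrho=\rho^++\rho^-$, $\theta^\pm=\rho^\pm/\varrho$, $\bar u=\sum\theta^\pm\bar v^\pm$ and $\mathsf D=\p_t+\bar u\cdot\cn$. Then
\[
\mathsf L:=\sum\theta^\pm L^\pm=\mathsf D^2-\mathsf D\bar u\cdot\cn-\mathfrak a:\cn{}^2,\qquad\mathfrak a=\varrho^{-1}\sum\bar b^\pm\otimes\bar b^\pm-\theta^+\theta^-\jump{\bar v}\otimes\jump{\bar v}.
\]
The matrix $\mathfrak a$ is uniformly positive. This follows from $\jump{\bar v}=\jump{\mu\bar b}$, the Cauchy--Schwarz inequality, and the identity $\theta^+\theta^-(1/\rho^++1/\rho^-)=1/\varrho$.

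Average \eqref{Lpm} with the weights $\theta^\pm$, and insert \eqref{dec}. The contribution of $q_1$ is $-\varrho^{-1}\sum N\cdot\np q_1^\pm$. On each side, $q_1$ is the harmonic extension of its trace plus a function in $H^5$. So this contribution is in $H^{7/2}(\Sigma)$ by Lemma \ref{swz}. We obtain
\[
\mathsf L\psi-\pp_tv_a\cdot N-\sigma G\h-G_1g\in H^{7/2}(\Sigma).
\]
Apply $-\KK_0$ and let $\KK=1+\KK_0$. The coefficients of $\mathsf L$ and the functions $Z\psi$ lie in $H^{7/2}(\Sigma)$, and the coefficient of $\p_t^2$ is constant. Hence $\mathsf L\h+\KK_0\mathsf L\psi\in H^{3/2}(\Sigma)$, and
\begin{equation}\label{Heq}
\Gamma+\sigma\KK G\h+\KK G_1g\in H^{3/2}(\Sigma),\qquad\Gamma:=\mathsf L\h+\KK_0(\pp_tv_a\cdot N).
\end{equation}

The term $\KK G_1g$ is bounded only in $H^1(\Sigma)$, so we must keep it. Let $\Pi$ be a smooth Fourier cutoff to $|\xi|\lesssim c_0\eps^{-2}$, and set
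\[
\mathcal S=\sigma\eps^2\KK\Pi G_1\Pi,\qquad\LL=(1+\mathcal S)^{-1}\KK G .
\]
By Lemma \ref{Gprop} we can fix $c_0=c_0(K)$ so that $\mathcal S$ has norm at most $\frac12$ on $H^{1/2}(\Sigma)$ and on $H^{3/2}(\Sigma)$.

\begin{lem}\label{sys1}
Let $R_1=-\KK_0(v_a\cdot N)+\bar v_a\cdot\cn\h$ and $\zeta=\mathsf D\h-R_1$. Then $R_1\in H^{5/2}(\Sigma)$, $\sqrt\sigma R_1\in H^3(\Sigma)$, and
\[
\mathsf D\zeta-\mathfrak a:\cn{}^2\h+\sigma\LL\h\in H^{3/2}(\Sigma).
\]
\end{lem}
\begin{proof}
All spaces in this proof are on $\Sigma$. From $\nabla r\in X^7$ and the jump condition,
\begin{equation}\label{gain}
\sigma\eps^2Z\h=\jump{\eps Zr}\in H^{7/2},\qquad\eps g=\jump{(\eps\p_t)^2r}\in H^3 .
\end{equation}
Since $|(1-\Pi)f|_s\le C(K)\eps|f|_{s+1/2}$, we get $G_1(1-\Pi)g\in H^{7/2}$. In the same way,
\[
\cn(1-\Pi)G_1\Pi g=(1-\Pi)G_1\Pi\cn g+(1-\Pi)[\cn,G_1]\Pi g\in H^{5/2}.
\]
Thus $\KK G_1g-\mathcal S\p_t^2\h\in H^{3/2}$.

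Next, $|\mathcal Sf|_{3/2}\le C(K)\sigma\min(\eps^2|f|_{5/2},\eps|f|_2)$. The first bound and \eqref{gain} give $\mathcal S(\mathsf L-\p_t^2)\h\in H^{3/2}$. The second gives $\mathcal S\KK_0(\pp_tv_a\cdot N)\in H^{3/2}$, because $\eps\pp_tv_a$ and $\sigma N$ lie in $H^4$. So \eqref{Heq} becomes $(1+\mathcal S)\Gamma+\sigma\KK G\h\in H^{3/2}$, that is, $\Gamma+\sigma\LL\h\in H^{3/2}$.

Since $v_a\in H^6(\Om)$, its trace satisfies $v_a\in H^{9/2}$ and $\sqrt\sigma v_a\in H^5$, as $\psi$ does. The formula $R_1=-\KK_0v_{a,3}+[\KK_0,\bar v_a]\cdot\cn\psi$ contains at most two derivatives of these functions. This gives the bounds on $R_1$. Differentiating it, we find
\[
\mathsf DR_1+\KK_0(\pp_tv_a\cdot N)-\p_t\bar v_a\cdot\cn\h\in H^{3/2}.
\]
Therefore, modulo $H^{3/2}$,
\[
\Gamma\equiv\mathsf D\zeta-\mathfrak a:\cn{}^2\h-\p_t(\bar u-\bar v_a)\cdot\cn\h .
\]
The last term is in $H^{3/2}$ by Lemma \ref{acou}.
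\end{proof}

\subsection{An adapted scale of norms}
Give $H^{1/2}(\Sigma)$ the inner product $(f,f')_0=\langle Gf,f'\rangle$. The operator $\LL^{-1}=G^{-1}(\KK^{-1}+\sigma\eps^2\Pi G_1\Pi)$ is bounded, symmetric and positive for it, with range $H^{7/2}(\Sigma)$. So $\LL$ is self-adjoint. For $0\le\vartheta\le1$ put $(f,f')_\vartheta=(\LL^\vartheta f,\LL^\vartheta f')_0$. By Lemma \ref{Gprop} and interpolation, $(f,f)_\vartheta$ is equivalent to $|f|_{1/2+3\vartheta}^2$, with constants $C(M)$.

\begin{lem}\label{scale}
If $y\in H^{7/2}(\Sigma)$ is a vector field and $0\le\vartheta\le1$, then
\[
|(y\cdot\cn f,f)_\vartheta|+\Big|\ddt(f,f)_\vartheta-2(\p_tf,f)_\vartheta\Big|\le\Pol\,(f,f)_\vartheta .
\]
\end{lem}
\begin{proof}
Let $\mathsf Y$ be $\p_t$ or $y\cdot\cn$. The case $\vartheta=0$ is part of Lemma \ref{Gprop}. The commutators $[\mathsf Y,G]:H^{7/2}\to H^{5/2}$ and $[\mathsf Y,\KK]:H^{5/2}\to H^{1/2}$ are bounded. So is $[\mathsf Y,\mathcal S]$ on $H^{1/2}$. Indeed $[\mathsf Y,\Pi]$ has order zero, $[\mathsf Y,G_1]$ maps $H^{3/2}$ to $H^{5/2}$, and each term retains a factor $\eps^2\Pi$, which gains one derivative. Hence $[\mathsf Y,\LL]:H^{7/2}\to H^{1/2}$ is bounded. This gives the case $\vartheta=1$.

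For each $\vartheta$, the assertion is equivalent to two operator bounds. Composition with the time-$\tau$ flow of $y$ has norm at most $e^{\Pol|\tau|}$. The identity map, from the norm at time $t$ to the norm at time $t'$, has norm at most $\exp|\int_t^{t'}\Pol|$. By the Heinz interpolation inequality, which has constant one, these bounds pass from $\vartheta=0,1$ to all $\vartheta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{front}]
Let $\mathsf Y_1,\mathsf Y_2$ be the derivatives along the columns of $\mathfrak a^{1/2}$. Their coefficients lie in $H^{7/2}(\Sigma)$. By Lemma \ref{basic}(d), the time derivatives of these coefficients lie in $H^2(\Sigma)$. Lemma \ref{sys1} gives
\[
\mathsf D\zeta-\sum\mathsf Y_i^2\h+\sigma\LL\h\in H^{3/2}(\Sigma),\qquad\mathsf D\mathsf Y_i\h-\mathsf Y_i\zeta\in H^{3/2}(\Sigma),\qquad\sqrt\sigma(\mathsf D\h-\zeta)\in H^3(\Sigma).
\]
Note that $(\LL\h,\zeta)_{1/3}=(\h,\zeta)_{5/6}$. Lemma \ref{scale} and polarization now yield
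\[
\ddt\Big((\zeta,\zeta)_{1/3}+\sum_i(\mathsf Y_i\h,\mathsf Y_i\h)_{1/3}+\sigma(\h,\h)_{5/6}\Big)\le\Pol .
\]
Hence $|\zeta|_{3/2}+|\h|_{5/2}+\sqrt\sigma|\h|_3\le C(M)$. Elliptic regularity for $\mathsf h:\cn{}^2\psi=\h$ gives the first claim. The second follows from $\KK_0\p_t\psi=\bar u\cdot\cn\h-\zeta-R_1$ and the $H^5(\Om)$ bound for $v_a$.
\end{proof}

\section{The incompressible and zero-surface-tension limits}\label{s6}
\subsection{Proof of Theorem \ref{main}}
We first show that $E\le C(M)$ when $T$ and $\eps$ are small in terms of $K$. The order of the steps matters, since the coefficients of $\ZZ$ are not yet bounded by $C(M)$.

\emph{Step 1: the lowest norms.} In the physical variables, $\int_\Om aDp=-\eps^{-2}\int_\Om\dv v=0$. We also have
\[
\ddt\Big(\int_\Om(\rho|v|^2+|b|^2+a\eps^2p^2)+2\sigma\int_\Sigma|N|\Big)=\int_\Om\eps^2p^2(Da+a\dv v),\qquad\ddt\int_\Om ap=\int_\Om p(Da+a\dv v).
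\]
Therefore $\|(v,r)\|_0+\lam|\int_\Om aq|\le C(M)$.

\emph{Step 2: time derivatives in a weak norm.} For $\gamma=\alpha^*$ and $f\in\U$ we have $\ZZ f-f_{\alpha^*}\in\DD_1$. So Proposition \ref{tan} gives $\|(\eps\p_t)^8(v,r)\|_{(H^1)'}\le C(M)$. By Lemma \ref{interp} and Step 1, $\|\TT^3v\|_{(H^1)'}\le C(M)$. The same lemma, with $s_0=4$, $s_8=-1$ and $h=\eps/\nu$, gives for any fixed $\nu>0$
\begin{equation}\label{nu}
\sup_t\|\eps\p_t(v,r)\|_3\le C\nu\sup_t\|(v,r)\|_4+C(M,\nu).
\end{equation}

\emph{Step 3: the $H^4$ norm.} The functions $\dv v+a\eps\p_tr$ and $\np r+\rho\eps\p_tv$ are negligible in $H^3$. Propositions \ref{vort} and \ref{front} and Lemma \ref{swz} thus give
\[
\|U\|_4\le C(M)\big(1+\|v\|_3+\|\eps\p_t(v,r)\|_3\big).
\]
By interpolation and \eqref{nu}, $\|U\|_4\le C(M)$.

\emph{Step 4: the eighth derivatives.} Now $\|w\|_3\le C(M)$. The operators $\ZZ$ are obtained from the $\lam\eps^7Z^\alpha$ by a unipotent matrix, which we invert. Proposition \ref{tan} then bounds $(v,b,r,\fs)_\alpha$, $\sqrt\sigma|\psi_\alpha|_1$ and $|\psi_\alpha|_{1/2}$. The last bound controls $(\nabla\eta)_\alpha$ when $\alpha_3=0$. When $\alpha_3>0$, $(\nabla\eta)_\alpha$ is controlled by the negligible norms $\|(\nabla\eta)_\beta\|_0$, $|\beta|\le7$. Lemma \ref{interp} now also gives $\|U\|_{X^7}\le C(M)$.

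\emph{Step 5: the first time derivative.} The equations give $\|\p_t(b,\fs,\nabla\eta)\|_3\le C(M)$. Let $W=\lam\p_t(v,r)$. In \eqref{wave} we now have $\|F\|_{3/2}+|\sigma\h|_3+|(L^+-L^-)\psi|_2\le C(M)$. By Lemma \ref{ell},
\[
\lam\|\nabla q\|_{5/2}\le C(M)(1+\|\eps\p_tW\|_{3/2}).
\]
The momentum equation gives the same bound for $\lam\|\p_tv\|_{5/2}$, and its time derivative gives it for $\lam\|\nabla\p_tr\|_{3/2}$. The jump $\jump{\p_tr}=\eps\sigma\p_t\h$ is bounded by $C(M)$. So is $\int_\Om a\p_tr$, since $\int_\Om aDp=0$. Poincar\'e's inequality yields $\|W\|_{5/2}\le C(M)(1+\|\eps\p_tW\|_{3/2})$. We absorb the last term as in \eqref{nu}, using $\|(\eps\p_t)^7W\|_0\le C(M)$. Step 1 and Poincar\'e's inequality then bound $\lam\|q\|_0$.

Thus $E\le C_0(M)$, and we may assume $E(0)\le C_0$. Choose $T$ and $\eps_0$ for $K=M+2C_0$. By continuity, $E\le C_0$ on the part of $[0,T]$ where the solution exists.

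\emph{Step 6: continuation.} Fix $\eps$ and $\sigma$. Constants may now depend on them. By Theorem \ref{lwp} it suffices to bound $\N_*$. The conormal derivatives and $\psi$ are controlled by $E$. The term $\np\log\rho\times Dv$ in \eqref{curl} now lies in $X^6$, and so does $D\nabla\fs$. Apply $Z^\alpha\p_3^j$, $|\alpha|+2j\le6$, to these equations. The commutators are in $L^2$ by Lemma \ref{prod}. The energy estimate therefore bounds these derivatives of $(\mathbf c,\mathbf j,\nabla\fs)$ in $L^\infty_tL^2$. Further, $\dv v$, $\nabla r$ and $\cn U$ are bounded in $L^2_tX^7$, and hence in $L_t^\infty X^6$. Since $\p_3(v,b)$ is a combination of divergence, curl and horizontal derivatives, $\N_*$ is bounded. \qed

\subsection{Proof of Corollary \ref{limit}}
The time derivatives of $(v-v_a,b,S,\nabla\eta)$ are bounded in $L^2_tH^{5/2}$, by Lemmas \ref{basic} and \ref{acou}. The Aubin--Lions lemma gives the strong convergence. Both $\TT^3v-v$ and $\dv v$ tend to zero in distributions. So $v_a\rightharpoonup0$, $v\rightharpoonup v^0$ and $\dv v^0=0$. The induction, entropy and kinematic equations are linear in $v$, and pass to the limit.

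Let $\rho_0=\mathsf R(0,S)$ and multiply the momentum equation by $\rho_0/\rho$, as in \cite{MS}. Since $S-S_*=O(\lam)$ and $r=O(\eps/\lam)$, we obtain
\[
D(\rho_0v)-\p_bb+\np(q-\tfrac12a_*r^2)=O(\eps).
\]
As in \cite{LM}, the self-interaction of the sound waves is a gradient. Put $\pi=q-\frac12a_*r^2+\rho_*(\pp_t\RR_*^3\phi+\frac12|v_a|^2)$. Then
\[
D(\rho_0(v-v_a))-\p_bb+\np\pi=-\rho_*(v-v_a)\cdot\np v_a-D((\rho_0-\rho_*)v_a)+O(\eps).
\]
The right side is bounded in $L^2_{t,x}$. It tends weakly to zero, because $v_a\rightharpoonup0$ and $\lam v_a\in\eps H^6(\Om)$. Hence $\np\pi$ is bounded. Since $\jump\pi=\sigma\h+O(\eps)$, we obtain the limiting momentum equation and jump condition. Finally, $v^0(0)$ is divergence-free in $\Om$, is tangent to the walls, and differs from $\lim v_0$ by a gradient. For fixed $\eps$, all first time derivatives are bounded, and the last assertion follows by compactness. \qed

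\section{Parametric resonance: proof of Theorem \ref{fail}}
In this section $\in$ has its usual meaning. Let $\rho_0^\pm,a_0^\pm$ be the values of $\rho,a$ at $(0,S^\pm)$, and let $\varrho=\rho_0^++\rho_0^-$. A prime denotes the derivative in $\tau=t/\eps$. We perturb the planar sheet
\[
\underline v^+=v_*e_2,\qquad\underline v^-=0,\qquad\underline b^+=e_1,\qquad\underline b^-=e_2,\qquad\underline q=0,
\]
which satisfies \eqref{stab} for small $v_*>0$.

\subsection{The initial data}
\emph{The sound wave.} Fix $0\ne r_0\in C_c^\infty(2,3)$. Let $(\mathsf v,\mathsf r)(\tau,x_3)$ solve
\[
\rho_0\mathsf v'+\p_3\mathsf r=0,\qquad a_0\mathsf r'+\p_3\mathsf v=0,\qquad(\mathsf v,\mathsf r)|_{\tau=0}=(0,\delta r_0),
\]
with $\mathsf v=0$ on the walls and no jumps at $x_3=0$. The Sturm--Liouville expansion gives
\[
\varrho^{-1/2}\jump{\rho_0}\,\mathsf v'(\tau,0)=\delta\gamma(\tau),\qquad\gamma(\tau)=\sum_n\gamma_n\cos\omega_n\tau ,
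\]
where $0<\omega_1<\omega_2<\dots\to\infty$ and $\gamma_n$ decays rapidly. We have $\gamma\not\equiv0$, because part of the pulse is transmitted through $x_3=0$. Fix $n$ with $\gamma_n\ne0$. Set $\omega_0=\omega_n/2$, $\xi=\omega_0\sqrt\varrho$, and $\eps=\xi/k$ with $k\in\mathbb N$.

\emph{The surface wave.} Linearize \eqref{sys}, with $\sigma=0$, at the planar sheet. There is a solution proportional to $e^{ik(x_1-ct)-km^\pm|x_3|}$ provided that
\[
\frac{\rho^+c^2-1}{m^+}+\frac{\rho^-c^2}{m^-}=0,\qquad m^2=1-\frac{\eps^2a\rho^2c^4}{\rho c^2(1+\eps^2a)-\underline b_1^2}.
\]
The implicit function theorem gives a real root $c=\varrho^{-1/2}+O(\eps^2)$. Take the real part of this solution, normalized by $\psi|_{t=0}=\eps A\cos kx_1$ with $A=\eps^{15/4}$. Its other components are $O(A)$. Cut it off to $|x_3|<1$, which causes exponentially small errors, and add it and the pulse to the planar sheet. For the magnetic field, we cut off the stream function of the linearization of $\A b$, and then apply $\A^{-1}$. The constraints on $b_0$ then hold exactly, at the cost of a change of size $O(A^2)$.

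\emph{Compatibility.} In the variables $(t/\eps^2,x/\eps)$, the system for $(v,b,r,\psi/\eps)$ has coefficients that are smooth uniformly in $\eps$. Since $\sigma\le A$, the compatibility conditions on $\Sigma$ hold in these variables up to $O(A^2)$. The two conditions of order $j$ contain no normal derivative of order greater than $j$. They are affine in the $j$-th normal derivative of $(r^+,v_3^+)$, with a uniformly invertible coefficient. We solve them successively for $j\le7$, by changing these normal derivatives by $O(A^2)$ within $0\le x_3\le\eps$.

Near $\Sigma$, the rescaled time derivatives of $U$ at $t=0$ then differ from those of the linear wave by $O(A^2)$, with exponential decay in $x_3/\eps$. So for $|\alpha|\le8$ the surface wave contributes to $\|(\eps Z)^\alpha U\|_{4-|\alpha|/2}$ at most
\[
C(A+A^2\eps^{-|\alpha|})\,\eps^{(|\alpha|-7)/2}\le C .
\]
The horizontal mean of $\eta$, which does not decay, contributes $O(A^2\eps^{-7})$. The terms containing $\sigma$ have an additional factor $\sqrt{\sigma/\eps}$. This proves (i).

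\subsection{The amplitude equation}
Suppose that along a subsequence there are solutions on $[0,L\eps|\log\eps|]$ with $E\le C$. Lemma \ref{interp} gives $\|(v',r')\|_{3.4}\lesssim1$. Integration in time gives $\|b-\underline b\|_3+\|\nabla\eta\|_3\lesssim\eps|\log\eps|$. Hence $(\overline{v-\underline v},v\cdot\NN,r)$ solves the linear two-layer acoustic system in the time $\tau$, with an $L^2$ error $O(\eps|\log\eps|)$ and with $\jump r=O(\eps\sigma)$. By the energy inequality, $(v-\underline v-\mathsf ve_3,\,r-\mathsf r)$ is $O(\eps|\log\eps|^2)$ in $L^2$. Interpolating with $H^4$ to reach $H^{2.6}$, and using the momentum equation, we get
\begin{equation}\label{close}
\|(v-\underline v-\mathsf ve_3,\,r-\mathsf r)\|_{W^{1,\infty}}+\|v_3'-\mathsf v'\|_{L^\infty}\lesssim\eps^{0.34}.
\end{equation}

Let $\Phi=e^{-ikx_1}\cosh(k(H-|x_3|))/\cosh kH$, and define
\[
\ell^\pm(F)=\pm k^{7/2}\int_{\Om^\pm}F\cdot\nabla\Phi\,dx,\qquad\ell=\ell^++\ell^-,\qquad y=k^{9/2}\int_\Sigma\psi e^{-ikx_1}dx',\qquad\mathfrak m=\ell(\rho_0v).
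\]
Then $|\ell^\pm(F)|\lesssim k^{4-s}\|F\|_s$, so $y$ and $\mathfrak m$ are bounded. A factor $O(|x_3|)$ on $\nabla\Phi$ gains a factor $\eps$. Below, $\approx$ means equality up to $O(\eps^{1/3})$.

By the divergence theorem, $\ell^\pm(\A b)=0$, $\ell^\pm(\A'[\eta]e_2)=0$ and $\ell^+(\A'[\eta]e_1)=iy$. It also gives $\ell^\pm(\A v)\approx-y'/\xi$, because $\dv v+ar'$ is $O(\eps)$ in $H^3$. By \eqref{close} and Moser's inequality in $H^4$, we may replace $v,b$ by $\underline v,\underline b$ in $\A'[\eta]v$ and $\A'[\eta]b$. Therefore
\begin{equation}\label{kin}
\mathfrak m\approx-\varrho y'/\xi,\qquad\ell^+(b)\approx-iy .
\end{equation}
Now apply $\eps\ell$ to the momentum equation in the form $(I+\nabla\eta\otimes e_3)(\rho Dv-\p_bb)+\nabla q=0$.
\begin{itemize}
\item The pressure contributes only through $\jump q$, and gives $O(\eps\sigma k^2)$.
\item Replacing $\rho$ by $\rho_0$ costs $O(\eps k^{0.6})$. The products of $\nabla\eta$ with the convective and magnetic terms cost $O(\eps k\|\nabla\eta\|_3)$.
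\item For the convective term, write $\ell(F)=k^{-4}\ell(\p_1^4F)$, commute $\p_1^4$ with $J^{-1}\tilde v\cdot\nabla$, and move this tangential field onto $\nabla\Phi$. The result is $\approx0$, since $\tilde v_1=O(\eps^{0.34})$, $\p_2\Phi=0$ and $\tilde v_3=O(|x_3|)$.
\item In the same way, $\eps\ell(\p_bb)\approx i\xi\ell^+(b)\approx\xi y$.
\item By \eqref{close} and Moser's inequality in $H^{3.4}$, $\ell(\rho_0v_3'\nabla\eta)\approx\mathsf v'(\tau,0)\,\ell(\rho_0\nabla\eta)\approx\mathsf v'(\tau,0)\jump{\rho_0}y$.
\end{itemize}
With $\tilde y=\mathfrak m/\sqrt\varrho$, these relations and \eqref{kin} give
\begin{equation}\label{mathieu}
y'\approx-\omega_0\tilde y,\qquad\tilde y'\approx\omega_0y-\delta\gamma(\tau)y .
\end{equation}
Initially $|y|$ is comparable to $\eps^{1/4}$, and $\tilde y=(i+o(1))y$.

\subsection{Exponential growth}
System \eqref{mathieu} has real coefficients. So we may replace $(y,\tilde y)$ by the real part of any unimodular multiple. The new initial value has size comparable to $\eps^{1/4}$ and any direction we choose. The function $z=e^{-i\omega_0\tau}(y+i\tilde y)$ then satisfies
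\[
z'\approx-\tfrac i2\delta\gamma(\tau)\,(z+e^{-2i\omega_0\tau}\bar z),
\]
where the bar now denotes complex conjugation. The functions $\gamma$ and $\gamma e^{-2i\omega_0\tau}-\gamma_n/2$ have bounded primitives. A real-linear change of unknown of the form $I+O(\delta)$ thus gives $z'\approx-\frac i4\delta\gamma_n\bar z+O(\delta^2|z|)$.

The leading map has eigenvalues $\pm\nu$, with $\nu=\delta|\gamma_n|/4$. Let $z_\pm$ be the corresponding coordinates, and choose the initial direction so that $z_-(0)=0$. For small $\delta$,
\[
(|z_+|-|z_-|)'\ge\tfrac\nu2(|z_+|+|z_-|)-C\eps^{1/3}.
\]
Since $\eps^{1/3}\ll\eps^{1/4}$, we get $|z(\tau)|\gtrsim\eps^{1/4}e^{\nu\tau/2}$. With $L=1/\nu$, this is at least $c\eps^{-1/4}$ at $\tau=L|\log\eps|$. That contradicts the boundedness of $y$ and $\mathfrak m$, and proves (ii). \qed

\appendix
\section{Product and interpolation inequalities}
\begin{lem}[Sobolev products]\label{prod}
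In dimension $d$, $H^{s_1}\cdot H^{s_2}\subset H^s$ if $0\le s\le\min(s_1,s_2)$ and $s_1+s_2-s>d/2$. Equality is allowed in the last condition if $s<\min(s_1,s_2)$. By Leibniz' rule, $X^j\cdot X^k\subset X^l$ if $l\le\min(j,k)$ and $j+k-l>d$.
\end{lem}

\begin{lem}[Intermediate derivatives]\label{interp}
Let $T,h\le1$, and let $s_0>\dots>s_k$ be equally spaced indices in a Hilbert scale. Suppose that
\[
\sup_{[0,T]}\big(\|f\|_{s_0}+\|(h\p_t)^kf\|_{s_k}\big)+\sum_{j<k}\|(h\p_t)^jf(0)\|_{s_j}\le1 .
\]
Then $(h\p_t)^jf$ is bounded in $L^n(0,T;H^{s_j})$ for $n<\infty$, and in $L^\infty(0,T;H^s)$ for $s<s_j$, independently of $T$ and $h$. In particular $\|\N\|_{L^n(0,T)}\le C_n(K)$, and $\sup_t\|U\|_{X^7}$ is bounded in terms of $M$ and $\sup_t(\|U\|_4+\sum_{|\alpha|=8}\|U_\alpha\|_0)$.
\end{lem}
\begin{proof}
Let $\Lambda\ge1$ generate the scale, with $H^{s_j}$ the domain of $\Lambda^{k-j}$, and let $\tau=t/h$. Extend $f$ to $\tau<0$ by $\chi(\tau\Lambda)\sum_{j<k}\tau^j\p_\tau^jf(0)/j!$. Then $\Lambda^kf$ and $\p_\tau^kf$ remain bounded in $H^{s_k}$. On every unit interval, Mikhlin's multiplier theorem in Hilbert spaces bounds $\Lambda^{k-j}\p_\tau^jf$ in $L^n_\tau$. Summing over at most $T/h+1$ intervals, with $dt=h\,d\tau$, gives the first claim. Sobolev embedding in $\tau$, with $n$ large, gives the second. Sobolev spaces on $\Om^\pm$ are reduced to a Hilbert scale by reflection. Even reflection is used between $L^2$ and $(H^1)'$.

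It remains to treat $Z'$, at a fixed time. The commuting fields $\eps Z'$ generate a group $e^{y\cdot\eps Z'}$, $y\in\mathbb R^3$, which is locally bounded on each $H^s$. Multiply $e^{y\cdot\eps Z'}g$ by a cutoff in $y$, and apply Plancherel's theorem and Young's inequality. For $|\beta|\le l$ this gives
\[
\|(\eps Z')^\beta g\|_{s(1-|\beta|/l)}\lesssim\|g\|_s+\sum_{|\gamma|=l}\|(\eps Z')^\gamma g\|_0 .
\]
We apply both steps to $U$, $\lam ZU$, $\sqrt\sigma\cn\psi$ and $\sqrt\sigma\lam Z\cn\psi$. For the last of these, note that $|Z\psi|_{7/2}\le C(K)$ by the kinematic condition.
\end{proof}

\begin{lem}[Pointwise bounds in time]\label{sup}
Let $y$ take values in a Hilbert space, with $\|y\|\le A\Pol$ (also at $t=0$), $\|\p_ty\|\le B\Pol$ and $A\le B$. Then $\sup_t\|y\|\le C(K)A^{7/8}B^{1/8}$. If $f\in\OO\cap H^1$, then $\sup_t\|f\|_{3/4}\le C(K)\eps^{1/8}$.
\end{lem}
\begin{proof}
Integrate $\ddt\|y\|^8$ and use \eqref{int}. For the second claim, apply the first to the Littlewood--Paley pieces of an extension of $f$, with $A=\min(\eps,2^{-j})$ and $B=1$, and sum over $j$.
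\end{proof}

\section{Elliptic estimates and boundary operators}
The first lemma is the standard regularity theory for transmission problems. It follows from the Lax--Milgram lemma by horizontal differentiation, solving for $\p_3^2f$, and interpolation.

\begin{lem}\label{ell}
Suppose that $Jf-\nabla\cdot(\mathsf g\nabla f+\mathbf F)=F$, $\jump f=g$ and $\jump{(\mathsf g\nabla f+\mathbf F)_3}=h$, and that $(\mathsf g\nabla f+\mathbf F)_3=0$ on the walls. For $2\le s\le5$,
\[
\|f\|_s\le C\big(\|F\|_{s-2}+\|\mathbf F\|_{s-1}+|g|_{s-1/2}+|h|_{s-3/2}\big).
\]
Also $\|\EE g\|_s\le C|g|_{s-1/2}$ for $1\le s\le5$. The constant depends on the ellipticity and on $\|(\mathsf g,J)\|_4$. If $s\le4$, the $H^3$ norm suffices. Without the term $Jf$ the same bound holds for $\|\nabla f\|_{s-1}$. The corresponding estimates hold for the Dirichlet and Neumann problems on each side.
\end{lem}

\begin{lem}\label{Gprop}
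For $\frac12\le s\le\frac72$, $G:H^s(\Sigma)\to H^{s-1}(\Sigma)$ is an isomorphism, with bounds $C(M)$. For $\frac12\le s\le\frac52$, $G_1:H^s(\Sigma)\to H^{s+1}(\Sigma)$ has norm at most $C(K)$. Let $\mathsf Y$ be $\p_t$ or $y\cdot\cn$ with $y\in H^{7/2}(\Sigma)$. Then
\[
[\mathsf Y,G]:H^{7/2}(\Sigma)\to H^{5/2}(\Sigma),\qquad[\mathsf Y,G_1]:H^{3/2}(\Sigma)\to H^{5/2}(\Sigma)
\]
have norms at most $\Pol$, and Lemma \ref{scale} holds for $\vartheta=0$.
\end{lem}
\begin{proof}
The mapping properties follow from Lemma \ref{ell}, since $G^{-1}$ is the sum of the two Neumann-to-Dirichlet maps. Extend $y$ to a horizontal field in $H^4$, continuous across $\Sigma$. In both cases $\mathsf Y\mathsf g$, $\mathsf YJ$, $\mathsf Ya$ and the gradient of the coefficients of $\mathsf Y$ lie in $H^3$. Apply $\mathsf Y$ to the transmission problem. The commutators are data $F,\mathbf F,h$ as in Lemma \ref{ell}, bounded by $\Pol\|f\|_s$ for $2\le s\le4$. So $[\mathsf Y,\EE]:H^{s-1/2}(\Sigma)\to H^s$ and $[\mathsf Y,\RR]:H^{s-2}\to H^s$ are bounded in this range. Taking fluxes gives the commutator bounds.

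Finally, let $\mathcal B(F,F')=\int\mathsf g\nabla F\cdot\nabla F'+JFF'$. Since $\mathsf Y\EE f-\EE\mathsf Yf$ has no jump, $\langle G\mathsf Yf,f\rangle=\mathcal B(\mathsf Y\EE f,\EE f)$. Integrating $\mathsf Y$ by parts proves the last claim.
\end{proof}

\begin{lem}[{\cite[Propositions 3.1 and 4.1]{SWZ}}]\label{swz}
Let $f^\pm$ be the harmonic extensions of $f$ to $\Om^\pm(t)$, with Neumann conditions on the walls. Let $X$ be a vector field tangent to the walls. With $C=C(|\psi|_{9/2})$,
\[
|N\cdot\np f^++N\cdot\np f^-|_{7/2}\le C|f|_{7/2},\qquad\|X\|_4\le C\Big(\|\curl X\|_3+\|\dv X\|_3+\sum_\pm|X^\pm\cdot N|_{7/2}+\|X\|_1\Big).
\]
\end{lem}

\end{document}
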